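\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\Large A Short Proof of the Lower Bound for\\
Compressed Sensing with Generative Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Compressed sensing with a generative model asks for an estimate of
  $x \in \R^n$ from a few linear measurements, when $x$ is close to the
  image of a radius-$r$ ball under an $L$-Lipschitz map
  $G : \R^k \to \R^n$.  Kamath, Karmalkar and Price showed that additive
  error $\delta$ can require $\Omega(\min(k \log \frac{Lr}{\delta}, n))$
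  measurements, even for nonuniform recovery.  Their proof uses
  error-correcting codes and communication complexity.

  We prove the same theorem from first principles.  We choose $G$ so that
  its range nearly fills a sphere of dimension
  $d = \Omega(\min(k \log \frac{Lr}{\delta}, n))$.  An algorithm must then
  estimate every point of that sphere, and a single reflection shows that
  this takes $\Omega(d)$ measurements.  The argument also extends to
  adaptive measurements.
\end{abstract}

\section{Introduction}

Compressed sensing is the problem of estimating a signal $x \in \R^n$ from
$Ax$, where $A$ has only $m \ll n$ rows.  This is possible when $x$ is near
a known set of structured signals.  For the set of $k$-sparse vectors, the
right number of measurements is
$\Theta(k \log \frac{n}{k})$~\cite{CRT06,DIPW10}.

Bora, Jalal, Price and Dimakis~\cite{BJPD17} replaced the sparse vectors by
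the range of an $L$-Lipschitz generative model $G : \R^k \to \R^n$.  They
showed that $O(k \log \frac{Lr}{\delta})$ Gaussian measurements suffice to
find an $x^*$ with
\begin{align}\label{eq:goal}
  \norm{x - x^*} \leq C \min_{z \in B_k(r)} \norm{x - G(z)} + \delta .
\end{align}
Here $C$ is a constant, all norms are Euclidean, and $B_k(r)$ is the ball of
radius $r$ about the origin of $\R^k$.  The guarantee is \emph{nonuniform}:
for each fixed $x$, it holds with probability at least $3/4$ over the
randomness of the algorithm, which includes the choice of $A$.

Kamath, Karmalkar and Price~\cite{KKP19} proved that this is optimal: for
all $n$ and $k$ and all $\delta \leq Lr/4$, some $L$-Lipschitz $G$ forces
$m = \Omega(\min(k \log \frac{Lr}{\delta}, n))$.  They combine a balanced
binary code with a Reed--Solomon code to put many well-separated points in
the range of $G$.  Then, following~\cite{DIPW10}, they superimpose $\log n$
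of these points at different scales, round the matrix, mask the rounding
with noise, and apply the communication lower bound for
\textsf{Augmented Indexing}.

The other known approach is information-theoretic.  Liu and
Scarlett~\cite{LS19} independently used a minimax bound for group-sparse
vectors to prove a related result, with Gaussian measurement noise and with
$n$ chosen large in terms of the other parameters; see~\cite{SHRHE22} for a
comparison.  Arguments of this kind are also known for sparse
recovery~\cite{PW11} and for general priors~\cite{JKDP21}.  They avoid
rounding, but need Fano's inequality and a bound on the information carried
by a Gaussian channel.

Our contribution is a proof of the full theorem of~\cite{KKP19} that uses no
codes, communication complexity, information theory or concentration
inequalities.  The earlier proofs make the range of $G$ a \emph{packing} and
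ask how many bits a real measurement can convey.  We make it a
\emph{covering}, and then only have to count dimensions.

Both ingredients have precedents in approximation theory.  Petrova and
Wojtaszczyk~\cite{PW21} pass a Lipschitz map through the points of a net, as
we do, to bound Lipschitz widths by entropy numbers.  That randomized
algorithms need $\Omega(d)$ linear measurements, adaptive or not, to estimate
a unit vector in $\R^d$ goes back at least to Novak~\cite{Nov92};
see~\cite{KNU24} for a recent treatment and~\cite[Lemma~4.2]{PW11} for a
Gaussian version.  What appears to be new is that these two ideas together
give the lower bound for generative models.  We prove everything that we
use.

As a byproduct, the lower bound holds even if each measurement may depend on
the results of the earlier ones.  Sparse recovery behaves differently: there,
$O(k \log\log \frac{n}{k})$ adaptive measurements suffice~\cite{IPW11}.

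\section{Proof overview}

We outline the lower bound first, and then its extension to adaptive
measurements.

\subsection{Lower bound by covering a sphere}

For $1 \leq d \leq n$, identify $\R^d$ with the first $d$ coordinates of
$\R^n$, and let $S_d(R) = \{x \in \R^d : \norm{x} = R\}$.
Guarantee~\eqref{eq:goal} applies to signals near the range of $G$ as well
as to those in it.  Although $G$ has only $k$ inputs, the signals near its
range can include a whole sphere of much larger dimension.

\begin{theorem}\label{thm:model}
  Let $n, k \geq 1$ be integers, let $L, r > 0$, and let $0 < R < Lr/2$.
  There is an $L$-Lipschitz $G : \R^k \to \R^n$ such that, for every integer
  $q \geq 3$, some $d \in \{1, \dots, n\}$ satisfies:
  \begin{enumerate}
  \item[(1)] every point of $S_d(R)$ is within distance $3R/q$ of
    $G(B_k(r))$;
  \item[(2)] $d \geq \min\left(\frac{k}{4} \log_q \frac{Lr}{2R},\, n\right)$.
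  \end{enumerate}
\end{theorem}

Take $R = 3\delta/2$ and $q \geq 18C$.  An algorithm
achieving~\eqref{eq:goal} then estimates each $x \in S_d(R)$ to within
$5R/6$, which beats the trivial estimate $x^* = 0$ by a constant factor.  But
$m$ measurements see on average at most an $m/d$ fraction of the squared norm
of a random $x \in S_d(R)$, and the unseen part can be negated without
changing them.  So $m = \Omega(d)$.  This gives the main theorem
of~\cite{KKP19}, with explicit constants.

\begin{theorem}\label{thm:main}
  Let $n, k \geq 1$ be integers, let $L, r > 0$, and let
  $0 < \delta \leq Lr/4$.  There is an $L$-Lipschitz $G : \R^k \to \R^n$
  with the following property for every $C \geq 1$.  Suppose that a
  randomized algorithm chooses $A \in \R^{m \times n}$ and, for each
  $x \in \R^n$, computes from $Ax$ an $x^*$ that satisfies~\eqref{eq:goal}
  with probability at least $3/4$.  Then
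  \[
    m \geq \frac{1}{7}
    \min\left(\frac{k \log(Lr/\delta)}{20 \log(19C)},\; n\right).
  \]
\end{theorem}

The assumption $C \geq 1$ loses nothing, since increasing $C$
weakens~\eqref{eq:goal}.

\paragraph{Constructing the model.}
There are $N \geq (Lr/2R)^k$ disjoint balls of radius $R/L$ with centers in
$B_k(r)$.  In each ball, an $L$-Lipschitz function has room to go from $0$ on
the boundary to any vector of norm $R$ at the center.  So we can put
\emph{any} $N$ vectors of norm $R$ in the range of $G$.  Covering $S_d(R)$ to
within $3R/q$ takes at most $q^d$ vectors, so we can afford
$d \approx \log_q N$.  To make one $G$ work for every $C$, we spend only
$N/q^2$ vectors on each value of $q$.

\subsection{Adaptive measurements}

An adaptive algorithm observes $y_t = \langle a_t, x \rangle$ for
$t = 1, \dots, m$, choosing $a_t$ after it has seen $y_1, \dots, y_{t-1}$.
This is of no use against a uniform point on a sphere, because after each
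measurement the unseen part is again uniform on a sphere.

\begin{theorem}\label{thm:adaptive}
  Theorem~\ref{thm:main} also holds for algorithms that make $m$ adaptive
  linear measurements.
\end{theorem}

\section{Lower bound proof}

This section contains the whole proof of Theorem~\ref{thm:main}.

\paragraph{Notation.}
A set is \emph{$\rho$-separated} if its points are at pairwise distance more
than $\rho$.  A \emph{$\rho$-net} of $T$ is a subset of $T$ that comes within
distance $\rho$ of every point of $T$.  Thus a maximal $\rho$-separated
subset of $T$ is a $\rho$-net.  We write $[t]_+ = \max(t, 0)$.  As usual,
algorithms are measurable functions of their input and random seed.

\paragraph{Volume bounds.}
We recall two standard estimates.

\begin{fact}\label{fact:volume}
  For $\rho > 0$, the ball $B_k(r)$ has a $\rho$-separated subset of size at
  least $(r/\rho)^k$.  For $0 < \eps \leq 1$, the sphere $S_d(1)$ has an
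  $\eps$-net of size at most $(3/\eps)^d$.
\end{fact}
\begin{proof}
  Take a maximal separated subset in each case, and compare volumes.  In the
  first case, the balls of radius $\rho$ about its points cover $B_k(r)$.  In
  the second, the balls of radius $\eps/2$ about its points are disjoint
  subsets of $B_d(3/2)$.
\end{proof}

\paragraph{Estimating a point on a sphere.}
The next lemma is the only place where the measurements appear.

\begin{lemma}\label{lem:sphere}
  Let $0 \leq \theta < 1$.  Suppose that a randomized algorithm chooses
  $A \in \R^{m \times n}$ and, for each $x \in S_d(R)$, computes from $Ax$ an
  $x^*$ such that $\norm{x - x^*} \leq \theta R$ with probability at least
  $3/4$.  Then $m \geq (1 - \theta^2)\, d/2$.
\end{lemma}
\begin{proof}
  Let $x$ be uniform on $S_d(R)$.  By averaging, we can fix the random seed,
  and with it $A$, so that the algorithm succeeds with probability at least
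  $3/4$ over $x$.  Discard all but the first $d$ columns of $A$, and let $P$
  be the orthogonal projection of $\R^d$ onto the row space.

  The reflection $x' = 2Px - x$ is also uniform on $S_d(R)$, so with
  probability at least $1/2$ the algorithm succeeds on both $x$ and $x'$.  It
  gives them the same output, because $Ax' = Ax$.  On this event, therefore,
  $2\norm{x - Px} = \norm{x - x'} \leq 2\theta R$, and
  $\norm{Px}^2 \geq (1 - \theta^2) R^2$ by Pythagoras.  On the other hand, by
  symmetry each coordinate of $x$ in any orthonormal basis of $\R^d$ has mean
  square $R^2/d$.  Since $P$ has rank at most $m$,
  \[
    \frac{1}{2} (1 - \theta^2) R^2 \leq \E \norm{Px}^2 \leq \frac{m}{d} R^2 .
    \qedhere
  \]
\end{proof}

\paragraph{A model that covers a sphere.}
We first choose the vectors that $G$ should output, and then give each of them
its own bump.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
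  By Fact~\ref{fact:volume}, there are $(2R/L)$-separated points
  $z_1, \dots, z_N \in B_k(r)$ with $N \geq (Lr/2R)^k > 1$.

  For each integer $q \geq 3$ with $q^3 \leq N$, set
  $d_q = \min(\lfloor \log_q N \rfloor - 2,\, n)$, and use
  Fact~\ref{fact:volume} to choose a $(3/q)$-net of $S_{d_q}(1)$ of size at
  most $q^{d_q} \leq N/q^2$.  For the remaining $q$, set $d_q = 1$ and use
  the two-point set $S_1(1)$ as its own net.  In both cases
  $d_q \geq \min(\frac{1}{4} \log_q N,\, n)$, which gives~(2).  The union of
  all these nets has size at most
  $2 + \sum_{q \geq 3} N/q^2 < 2 + N/2 \leq N + 1$.  So we can list it as
  unit vectors $u_1, \dots, u_N$, with repetitions if necessary.  Define
  \[
    G(z) = \sum_{i=1}^N \big[ R - L \norm{z - z_i} \big]_+ \, u_i .
  \]
  The $i$th term vanishes outside the ball of radius $R/L$ about $z_i$, and
  these balls are disjoint.  Hence $G(z_i) = R u_i$, which gives~(1).

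  It remains to check that $G$ is $L$-Lipschitz.  If $z$ lies in the $i$th
  ball and $z'$ in the $j$th, with $i \neq j$, then
  \[
    \norm{G(z) - G(z')} \leq 2R - L\norm{z - z_i} - L\norm{z' - z_j}
    \leq L \norm{z - z'},
  \]
  by $2R \leq L \norm{z_i - z_j}$ and the triangle inequality.  For any other
  pair $z, z'$, all terms except possibly one vanish at both points, and each
  term is $L$-Lipschitz.
\end{proof}

\paragraph{Lower bound.}
We now put the two pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $G$ from Theorem~\ref{thm:model} with $R = 3\delta/2 < Lr/2$.  Given
  $C$, let $q = \lceil 18C \rceil \leq 19C$, and let $d$ be the corresponding
  dimension.  For $x \in S_d(R)$, the right side of~\eqref{eq:goal} is at
  most $3CR/q + \delta \leq R/6 + 2R/3 = 5R/6$.  Lemma~\ref{lem:sphere} with
  $\theta = 5/6$ gives
  \[
    m \geq \frac{11}{72}\, d \geq \frac{1}{7}
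    \min\left(\frac{k \log(Lr/3\delta)}{4 \log(19C)},\; n\right).
  \]
  Finally, $Lr/3\delta \geq (Lr/\delta)^{1/5}$, because
  $(Lr/\delta)^{4/5} \geq 4^{4/5} > 3$.
\end{proof}

The theorem is sometimes quoted under the slightly weaker hypothesis
$\log(Lr/\delta) \geq 1$~\cite{SHRHE22}.  In the range
$Lr/4 < \delta \leq Lr/2$ a linear model suffices.  Let $G$ be $L$ times the
projection onto the first $d = \min(k, n)$ coordinates.  Then $G(B_k(r))$
contains $S_d(Lr)$, and Lemma~\ref{lem:sphere} with $\theta = 1/2$ gives
$m \geq \frac{3}{8} \min(k, n)$.

\section{Extension to adaptive measurements}

The model $G$ stays the same, so we only need to extend
Lemma~\ref{lem:sphere}.  We use the standard conditioning argument
(cf.~\cite{Nov92,KNU24}).

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
  The conclusion of Lemma~\ref{lem:sphere} is trivial if $m \geq d$, so
  assume $m < d$.  Let $x$ be uniform on $S_d(R)$, and fix the random seed as
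  before.  We may assume that $a_1, \dots, a_m$ are orthonormal vectors in
  $\R^d$.  Indeed, we can restrict each query to $\R^d$ and apply
  Gram--Schmidt as the queries arrive, first replacing any query in the span
  of its predecessors by the first standard basis vector outside that span.
  The original answers can be computed from the new ones.

  Let $P_t$ be the orthogonal projection onto the span of $a_1, \dots, a_t$,
  and let $v_t = x - P_t x$.  We claim that, conditioned on
  $y_1, \dots, y_t$, the vector $v_t$ is uniform on a sphere about the origin
  of the $(d - t)$-dimensional space $\ker P_t$.  This holds for $t = 0$.
  Given $y_1, \dots, y_t$, the next query $a_{t+1}$ is a fixed unit vector in
  $\ker P_t$, so $y_{t+1} = \langle a_{t+1}, v_t \rangle$ is one coordinate
  of $v_t$.  Conditioning on it leaves the other coordinates uniform on a
  sphere, which proves the claim by induction.

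  It follows that
  $\E \norm{v_{t+1}}^2 = \frac{d - t - 1}{d - t}\, \E \norm{v_t}^2$.  The
  product telescopes to $\E \norm{v_m}^2 = \frac{d - m}{d} R^2$, so
  $\E \norm{P_m x}^2 = \frac{m}{d} R^2$.  Moreover, the answers determine
  $P_m x$, so by the claim $x' = P_m x - v_m$ has the same distribution as
  $x = P_m x + v_m$.  It also produces the same queries and answers, since
  $v_m$ is orthogonal to every $a_t$.  These are the only properties of $P$
  and $x'$ used in the proof of Lemma~\ref{lem:sphere}, which therefore goes
  through with $P = P_m$.
\end{proof}

\end{document}
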